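\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fq}{{\mathfrak q}}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Walled Brauer blocks in positive characteristic]{The blocks of the
walled Brauer algebra in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blocks of the walled Brauer algebra $B_{r,s}(\delta)$ over
every field of characteristic $p>0$, for all $r$, $s$ and $\delta$. The blocks
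inside an orbit of the affine Weyl group are the connected components of an
explicit graph on the points of a root lattice lying in two balls. Blocks and
orbits coincide when $p=2$, while for odd $p$ an orbit can contain arbitrarily
many blocks. We also show that, if $p$ is allowed to vary, it is
PSPACE-complete to decide whether two simple modules lie in the same block.
\end{abstract}

\maketitle

\section{Introduction}

By Schur--Weyl duality, the endomorphisms of a tensor power of the natural
module $V$ for GL$_n(\CC)$ all come from the group algebra of a symmetric
group. If some of the tensor factors are dualised then a larger algebra is
needed: the endomorphisms of $V^{\otimes r}\otimes(V^*)^{\otimes s}$ come from
the walled Brauer algebra $B_{r,s}(n)$ \cite{tur,koike,bchlls}. This has a
basis of diagrams, and $n$ enters only as the value of a closed loop. Thus there
is an algebra $B_{r,s}(\delta)$ for each element $\delta$ of each field $k$. It
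is cellular, with cell modules labelled by certain pairs of partitions
$\lambda=(\lambda^L,\lambda^R)$, called weights.

The blocks of $B_{r,s}(\delta)$ were determined in characteristic zero by Cox,
De Visscher, Doty and Martin \cite{cddm}. In characteristic $p$ they treated the
cases where $\delta\notin\FF_p$ or $p>\max(r,s)$. For the remaining cases they
proved a linkage principle: weights in the same block lie in the same orbit of
an affine Weyl group $W_p$ of type $A$.

Since then the characteristic zero theory has been developed much further
\cite{cd,bs}, but the results in positive characteristic have been more
limited. Tange \cite{tange} found the decomposition numbers when $p$ exceeds the
hook lengths of the partitions involved. Si and Song \cite{sisong} studied the
blocks of the quantised algebra when the quantum characteristic exceeds
$\max(r,s)$. For the ordinary Brauer algebra $B_n(\delta)$ it is known that
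affine Weyl group orbits need not be blocks \cite{cdm2}, and King \cite{king}
showed that they become blocks in the limit $n\to\infty$. The aim of this paper
is to determine the blocks of $B_{r,s}(\delta)$ with no restriction on $r$, $s$,
$\delta$ or $p$, and to find out how simple a description of them can be.

Section \ref{basics} recalls what we need from \cite{cddm}. There are two known
reasons for weights to lie in the same block in characteristic $p$. They may be
linked by the symmetric groups, or they may be linked in characteristic zero for
some integer lifting $\delta$. Such links were used by King, and for the
partition algebra by Shalile \cite{shalile}. In Section \ref{generate} we show
that they generate the block relation. This is an application of a general
principle for flat families of algebras, which can be found in work of Thiel
\cite{thiel}.

In Section \ref{blocksec} we make the answer explicit. For $\delta\in\ZZ$ we
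attach to a weight $\lambda$ two vectors $a(\lambda),d(\lambda)\in\ZZ^p$. The
vectors $a(\lambda)$ and $a(\lambda)-d(\lambda)$ record the $p$-cores of
$\lambda^L$ and $\lambda^R$, and $d(\lambda)$ records the $W_p$-orbit of
$\lambda$. The size of the core with vector $a$ is a quadratic function $N(a)$.
Our main result, Theorem \ref{main}, says that the blocks in the orbit $d$ are
the connected components of the graph with vertex set
$$\{a\in\ZZ^p:\ \textstyle\sum_i a_i=0,\quad N(a)\leq r,\quad N(a-d)\leq s\},$$
in which two vertices are adjacent if they differ by a root of type $A_{p-1}$.

In Section \ref{orbitsec} we deduce that blocks and orbits coincide when $p=2$,
and that for every odd $p$ the number of blocks in an orbit is unbounded. We also
show that two weights in the orbit $d$ lie in the same block of
$B_{r+t,s+t}(\delta)$ once $t\geq \frac{p}{4}\max_{i,j}(d_i-d_j)$. For odd $p$
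this bound is sharp up to an additive constant.

One would like to replace connectivity in a graph by the equality of some easily
computed invariant, as in Nakayama's rule for the symmetric groups. In Section
\ref{hardsec} we prove that, with $p$ as part of the input, the block relation
is PSPACE-complete. So unless $\mathrm{P}=\mathrm{PSPACE}$ there is no such rule
which is computable in polynomial time uniformly in $p$.

\section{The walled Brauer algebra}\label{basics}

In this section we fix our notation and state the results on which we rely.
Numbered references to \cite{cddm} are to its arXiv version.

Let $k$ be a field of characteristic $p\geq0$, and let $\delta\in k$ and
$r,s\geq 0$. A \emph{walled Brauer diagram} is a matching of two rows of $r+s$
nodes, with a wall after the $r$th node of each row. Edges between the rows may
not cross the wall, and edges within a row (called \emph{arcs}) must cross it.
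These diagrams form a basis of $B_{r,s}(\delta)$. They are multiplied by
concatenation, with each closed loop replaced by a factor $\delta$. The same rule
with parameter $x$ defines an algebra $A$ over $\cO=\ZZ[x]$. For an
$\cO$-algebra $S$ we write $A_S=S\otimes_{\cO}A$, so that $B_{r,s}(\delta)=A_k$
when $x$ acts on $k$ as $\delta$.

Let $\Lambda_{r,s}$ be the set of pairs of partitions
$\lambda=(\lambda^L,\lambda^R)$ with $|\lambda^L|=r-t$ and $|\lambda^R|=s-t$ for
some $t\geq 0$. We call these \emph{weights}. Write $\Sigma_{m,n}$ for the
product $\Sigma_m\times\Sigma_n$ of two symmetric groups.

The algebra $A$ is cellular, with the following structure
\cite[Lemma 2.5, Theorem 2.7, Proposition 3.1]{cddm}. Let $J_t$ be the ideal
spanned by the diagrams with at least $t$ arcs in each row, and $n_t$ the number
of ways of placing $t$ arcs in one row. Then $J_t/J_{t+1}$ can be identified with
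$\Mat_{n_t}(\cO\Sigma_{r-t,s-t})$, with product $(X,Y)\mapsto X\Phi_tY$. The
$(v,w)$ entry of $\Phi_t$ is either zero or $x^m$ times a permutation, where $m$
is the number of loops formed by gluing $v$ to $w$. The diagonal entries equal
$x^t$, and $m<t$ if $v\neq w$. For $|\lambda^L|=r-t$, the cell module
$\Delta(\lambda)$ consists of the column vectors of length $n_t$ with entries in
the Specht module $S^{\lambda^L}\boxtimes S^{\lambda^R}$. It is killed by
$J_{t+1}$, and $X\in J_t/J_{t+1}$ acts on it as $X\Phi_t$.

The simple $B_{r,s}(\delta)$-modules are labelled by the weights in which both
partitions are $p$-regular, except that $(\emptyset,\emptyset)$ is omitted if
$\delta=0$ and $r=s>0$. By the theory of cellular algebras \cite{gl} they are
absolutely simple, each is a quotient of the corresponding cell module, and each
cell module lies in a single block. So we may regard the blocks as the parts of a
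partition of $\Lambda_{r,s}$, which is unchanged by extending $k$.

The \emph{content} of the box in row $i$ and column $j$ of a partition $\nu$ is
$j-i$. Let $c_i(\nu)$ be the number of boxes of content $i$. For an
\emph{integer} $\delta$, we say that weights $\lambda$ and $\mu$ are
\emph{$\delta$-balanced} if
$$c_i(\lambda^L)-c_i(\mu^L)=c_{-\delta-i}(\lambda^R)-c_{-\delta-i}(\mu^R)
\quad\text{for all } i\in\ZZ.$$

\begin{thm}[{\cite[Theorem 4.4, Corollary 7.7, Lemma 8.1]{cddm}}]\label{charzero}
Suppose that $p=0$.\\
(i) If $\delta\notin\ZZ$ then $B_{r,s}(\delta)$ is semisimple, and so each block
contains a single weight.\\
(ii) If $\delta\in\ZZ$ then two weights are in the same block if and only if they
are $\delta$-balanced.
\end{thm}

Part (ii) includes the weight $(\emptyset,\emptyset)$ when $\delta=0$ and
$r=s>0$. Indeed this weight is $0$-balanced with $((1),(1))$, and localising to
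$B_{1,1}(0)$ shows that the two cell modules have a common composition factor.

For $p>0$ we say that $\lambda$ and $\mu$ are \emph{$p$-equivalent} if
$\lambda^L$ and $\mu^L$ have the same size and the same $p$-core, and so do
$\lambda^R$ and $\mu^R$. The next lemma is standard; compare \cite{kx}.

\begin{lem}\label{generic}
The algebra $A_{\QQ(x)}$ is split semisimple, with the cell modules as its simple
modules. The blocks of $A_{\FF_p(x)}$ are the $p$-equivalence classes.
\end{lem}
\begin{proof}
Work over $F=\QQ(x)$ or $\FF_p(x)$. The matrix $x^{-t}\Phi_t$ is a polynomial in
$x^{-1}$ with constant term the identity, so $\Phi_t$ is invertible. Therefore
$X\mapsto X\Phi_t$ is an isomorphism from $J_t/J_{t+1}$ to the ordinary matrix
algebra $\Mat_{n_t}(F\Sigma_{r-t,s-t})$. An ideal with an identity element is a
direct factor, so $A_F$ is the product of these matrix algebras. Under the
resulting Morita equivalence the cell modules correspond to the Specht modules.
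The claims follow from the corresponding facts for symmetric groups, the second
being Nakayama's rule \cite[6.1.21]{jk}.
\end{proof}

\section{Generating the blocks from characteristic zero}\label{generate}

In this section we reduce the block problem to the two special cases above. The
idea is that the blocks at a point of $\operatorname{Spec}\cO$ are determined by
the blocks along the divisors through that point. This is proved in much greater
generality in \cite{thiel}, where a Brauer algebra over $\ZZ[x]$ appears as an
example. We include the short proof of the case that we need.

Let $K=\QQ(x)$. By Lemma \ref{generic}, for each $X\subseteq\Lambda_{r,s}$ there
is a unique central idempotent $e_X\in A_K$ which acts as $1$ on
$\Delta(\lambda)$ for $\lambda\in X$ and as $0$ on the other cell modules. These
are all of the central idempotents, even after extending $K$.

\begin{lem}\label{lift}
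Let $\fq$ be the kernel of the map $\cO\to k$ sending $x$ to $\delta$. Then $X$
is a union of blocks of $B_{r,s}(\delta)$ if and only if the coefficients of
$e_X$ in the diagram basis lie in the local ring $\cO_{\fq}$.
\end{lem}
\begin{proof}
If the coefficients lie in $\cO_\fq$ then $e_X$ reduces to a central idempotent
of $A_k$, which acts as $1$ on the cell modules labelled by $X$ and as $0$ on the
rest. So $X$ is a union of blocks.

For the converse we may assume that $k$ is the residue field of $\cO_\fq$. Let
$e\in A_k$ be the central idempotent corresponding to $X$, and let $S$ be the
completion of $\cO_\fq$. This is a regular local ring, and hence a domain. As $S$
is complete, $e$ lifts to an idempotent $\hat e\in A_S$. The $S$-modules
$\hat eA_S(1-\hat e)$ and $(1-\hat e)A_S\hat e$ are direct summands of $A_S$ with
zero reduction, so they vanish by Nakayama's lemma. Thus $\hat e$ is central, and
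so equals $e_Y$ for some $Y$. Reducing to $k$ shows that $Y=X$. Hence the
coefficients of $e_X$ lie in $K\cap S$, which equals $\cO_\fq$ by faithful
flatness.
\end{proof}

\begin{thm}\label{join}
Suppose that $p>0$. The block relation for $B_{r,s}(\delta)$ is the equivalence
relation on $\Lambda_{r,s}$ generated by $p$-equivalence together with
$\delta'$-balance, for all integers $\delta'$ whose image in $k$ is $\delta$.
\end{thm}
\begin{proof}
As $\cO$ is a unique factorisation domain, an element of $K$ lies in $\cO_\fq$ if
and only if it lies in $\cO_{(\pi)}$ for every irreducible $\pi\in\fq$. Applying
Lemma \ref{lift} to $\fq$ and to each $(\pi)$, we see that $X$ is a union of
blocks over $k$ if and only if it is a union of blocks over the field of
fractions of $\cO/(\pi)$ for every such $\pi$. Up to sign there are three cases.

If $\pi=p$ then these blocks are the $p$-equivalence classes, by Lemma
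\ref{generic}. If $\pi=x-\delta'$ with $\delta'\in\ZZ$ then they are the
$\delta'$-balanced classes, by Theorem \ref{charzero}(ii). Such a $\pi$ lies in
$\fq$ precisely when $\delta'$ maps to $\delta$. For any other $\pi\in\fq$ the
field has characteristic zero and the image of $x$ is not an integer. By Theorem
\ref{charzero}(i) such a $\pi$ imposes no condition on $X$.
\end{proof}

In particular, if $\delta\notin\FF_p$ then the blocks are the $p$-equivalence
classes, as in \cite[Theorem 4.4]{cddm}. \emph{From now on we assume that $p>0$
and that $\delta$ is a fixed integer, which we also regard as an element of $k$.}

\section{The blocks of the walled Brauer algebra in positive
characteristic}\label{blocksec}

We will now make Theorem \ref{join} explicit, using the abacus
\cite[Section 2.7]{jk}.

The \emph{$\beta$-set} of a partition $\nu$ with \emph{charge} $c\in\ZZ$ is
$\beta_c(\nu)=\{\nu_i-i+c: i\geq1\}$. Every subset of $\ZZ$ which is bounded
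above and contains all sufficiently negative integers has this form for a unique
pair $(\nu,c)$, and we call $|\nu|$ its \emph{size}. Its elements are
\emph{beads}, and the other integers are \emph{gaps}. The size equals the sum of
the non-negative beads, minus the sum of the negative gaps, minus
$\binom c2=c(c-1)/2$. Moving a bead from $u$ to a gap $v$ preserves the charge,
and increases the size by $v-u$.

Let $\epsilon_0,\ldots,\epsilon_{p-1}$ be the standard orthonormal basis of
$\ZZ^p$, with indices read modulo $p$. Set $|a|=\sum_ia_i$ and
$\cL=\{a\in\ZZ^p:|a|=0\}$. The \emph{roots} are the vectors
$\epsilon_j-\epsilon_i$ with $i\neq j$. The \emph{vector} of a $\beta$-set $P$ is
$$a(P)=\sum_{u\in P,\ u\geq0}\epsilon_u-\sum_{u\notin P,\ u<0}\epsilon_u,$$
and $|a(P)|$ is the charge of $P$. Two partitions have the same $p$-core if and
only if their $\beta$-sets of a given charge have the same vector. The core with
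vector $a$ has $\beta$-set $C(a)=\{i+pn: 0\leq i<p,\ n<a_i\}$, and size
$$N(a)=\sum_{i=0}^{p-1}\Bigl(p\binom{a_i}{2}+ia_i\Bigr)-\binom{|a|}{2}\geq 0.$$
The sizes of the $\beta$-sets with vector $a$ are the integers $N(a)+pw$ with
$w\geq0$. For $a\in\ZZ^p$ and $v\in\cL$ we have
\begin{equation}\label{quad}
N(a+v)=N(a)+N(v)+p(a,v),\qquad N(v)=\frac p2(v,v)+\sum_{i=0}^{p-1} iv_i.
\end{equation}

Given a weight $\lambda$, let $P_\lambda=\beta_0(\lambda^L)$ and
$Q^\delta_\lambda=\beta_{-\delta}((\lambda^R)^T)$, where $T$ denotes the
transpose. We set
$$a(\lambda)=a(P_\lambda)\in\cL\qquad\text{and}\qquad
d(\lambda)=a(P_\lambda)-a(Q^\delta_\lambda).$$
Transposition commutes with taking $p$-cores. So two weights are $p$-equivalent
if and only if they have the same sizes and the same vectors $a$ and $d$.

To compare our answer with the linkage principle, recall from
\cite[Sections 8 and 10]{cddm} that $\lambda$ is identified with
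$(-\lambda^L_r,\ldots,-\lambda^L_1;\lambda^R_1,\ldots,\lambda^R_s)\in\ZZ^{r+s}$.
The group $W_p$ is generated by the permutations of the coordinates and the
translations by $p$ times a vector with sum zero. Its action is shifted by
$\rho=(r,\ldots,1;\delta,\ldots,\delta-s+1)$. We write $\chi(P)$ for the
indicator function of a set $P$.

\begin{lem}\label{translate}
Let $\lambda,\mu\in\Lambda_{r,s}$.\\
(i) For any integer $\delta'$, these weights are $\delta'$-balanced if and only
if
$$\chi(P_\lambda)-\chi(P_\mu)=\chi(Q^{\delta'}_\lambda)-\chi(Q^{\delta'}_\mu).$$
(ii) They are in the same $W_p$-orbit if and only if $d(\lambda)=d(\mu)$.
\end{lem}
\begin{proof}
Adding a box of content $i$ to $\lambda^L$ moves a bead of $P_\lambda$ from $i-1$
to $i$. Adding a box of content $-\delta'-i$ to $\lambda^R$ has the same effect
on $Q^{\delta'}_\lambda$. The functions $\chi(\{i\})-\chi(\{i-1\})$ are linearly
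independent, which gives (i).

All weights in $\Lambda_{r,s}$ have the same coordinate sum. So the orbit of
$\lambda$ is equivalent to the multiset of residues of the entries of
$-(\lambda+\rho)$. These entries are the beads of $P_\lambda$ which are at least
$-r$, and the gaps of $Q^\delta_\lambda$ which are less than $s-\delta$. Every
integer below $-r$ is a bead of $P_\lambda$, and every integer from $s-\delta$
onwards is a gap of $Q^\delta_\lambda$. Hence the number of entries of residue
$i$ is $d(\lambda)_i$ plus a constant independent of $\lambda$, which gives (ii).
\end{proof}

By (\ref{quad}), the residue of $N(a)-N(a-d)$ modulo $p$ is the same for all
$a\in\cL$. We say that $d\in\ZZ^p$ is \emph{admissible} if $|d|=\delta$ and this
residue is $r-s$. For $\lambda\in\Lambda_{r,s}$ the vector $d(\lambda)$ is
admissible, as we see by taking $a=a(\lambda)$.

\begin{defn}
For admissible $d$, let $\Gamma_{r,s}(d)$ be the graph with vertex set
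$$\{a\in\cL: N(a)\leq r\ \text{ and }\ N(a-d)\leq s\},$$
in which two vertices are adjacent if their difference is a root.
\end{defn}

By (\ref{quad}), the vertices are the points of $\cL$ lying in the intersection
of two Euclidean balls.

\begin{lem}\label{onto}
If $d$ is admissible then $\lambda\mapsto a(\lambda)$ maps
$\{\lambda\in\Lambda_{r,s}:d(\lambda)=d\}$ onto the vertex set of
$\Gamma_{r,s}(d)$. Every vertex is the image of a weight in which both partitions
are $p$-regular.
\end{lem}
\begin{proof}
The image consists of vertices, since a partition is at least as large as its
core. Given a vertex $a$, let $t=\min(r-N(a),s-N(a-d))\geq0$. Admissibility gives
$r-t=N(a)+pw$ and $s-t=N(a-d)+pw'$ for some integers $w,w'\geq0$. Take the core
with vector $a$ and the transpose of the core with vector $a-d$, and lengthen
their first rows by $pw$ and $pw'$ respectively. This gives a weight of the
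required form.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Two weights $\lambda,\mu\in\Lambda_{r,s}$ are in the same block of
$B_{r,s}(\delta)$ if and only if $d(\lambda)=d(\mu)$, and $a(\lambda)$ and
$a(\mu)$ lie in the same connected component of $\Gamma_{r,s}(d(\lambda))$. Thus
the blocks are in bijection with the pairs consisting of an admissible vector $d$
and a component of $\Gamma_{r,s}(d)$.
\end{thm}
\begin{proof}
For necessity it is enough to consider the generating relations in Theorem
\ref{join}. If $\lambda$ and $\mu$ are $p$-equivalent then they have the same $a$
and $d$. So suppose that they are $\delta'$-balanced, where $\delta'=\delta-pn$.
Note that $Q^{\delta'}_\nu=Q^\delta_\nu+pn$ for every weight $\nu$.

By Lemma \ref{translate}(i) we have
$$P_\lambda\setminus P_\mu=Q^{\delta'}_\lambda\setminus Q^{\delta'}_\mu
\qquad\text{and}\qquad
P_\mu\setminus P_\lambda=Q^{\delta'}_\mu\setminus Q^{\delta'}_\lambda.$$
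Call these sets $U$ and $V$. They have the same cardinality, since $P_\lambda$
and $P_\mu$ have the same charge. Choose a bijection from $U$ to $V$, and move the
beads in $U$ to their partners one at a time, in both $\beta$-sets
simultaneously. Make all of the moves which decrease the size before those which
increase it. Each move changes the two sizes by the same amount, and neither size
ever exceeds the larger of its initial and final values. So we obtain a sequence
of weights in $\Lambda_{r,s}$ leading from $\lambda$ to $\mu$. A move from $u$ to
$v$ adds $\epsilon_v-\epsilon_u$ to the vectors of both $\beta$-sets. It
therefore preserves $d$, and changes $a$ by a root or by zero. This gives the
required path.

For sufficiency, by Lemma \ref{onto} it is enough to consider weights with
$d(\lambda)=d(\mu)=d$ and $a(\lambda)-\epsilon_i=a(\mu)-\epsilon_j$, where we
allow $i=j$. Let
$$C=C(a(\lambda)-\epsilon_i)\qquad\text{and}\qquad
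C'=C(a(\lambda)-d-\epsilon_i).$$
Filling the least gap of $C$ of residue $i$ gives $C(a(\lambda))$. Filling instead
the gap which is larger by $pw$ gives a $\beta$-set with the same vector and size
$N(a(\lambda))+pw$. So there is a gap $u\equiv i$ of $C$ such that $C\cup\{u\}$
has the same vector and size as $P_\lambda$. In the same way there are gaps
$u'\equiv j$ of $C$, and $v\equiv i$ and $v'\equiv j$ of $C'$, such that
$$C\cup\{u'\},\qquad C'\cup\{v\},\qquad C'\cup\{v'\}$$
have the same vectors and sizes as $P_\mu$, $Q^\delta_\lambda$ and $Q^\delta_\mu$
respectively. Replacing $\lambda$ and $\mu$ by $p$-equivalent weights, we may
assume that these four sets equal $P_\lambda$, $P_\mu$, $Q^\delta_\lambda$ and
$Q^\delta_\mu$. Now
$$u-u'=|\lambda^L|-|\mu^L|=|\lambda^R|-|\mu^R|=v-v',$$
and so $u-v=u'-v'=pn$ for some integer $n$. With $\delta'=\delta-pn$ we have
$$Q^{\delta'}_\lambda=(C'+pn)\cup\{u\}\qquad\text{and}\qquad
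Q^{\delta'}_\mu=(C'+pn)\cup\{u'\}.$$
By Lemma \ref{translate}(i) the two weights are $\delta'$-balanced, and so by
Theorem \ref{join} they are in the same block. The final statement follows from
Lemma \ref{onto}.
\end{proof}

\begin{example}
Let $p=5$, $\delta=0$ and $(r,s)=(2,4)$. The weights $\lambda=((2),(1^4))$ and
$\mu=((1^2),(4))$ both have $d=\epsilon_1-\epsilon_3$, with
$a(\lambda)=\epsilon_1-\epsilon_4$ and $a(\mu)=\epsilon_0-\epsilon_3$. The other
points of $\cL$ with $N(a)\leq2$ are $0$ and $\epsilon_0-\epsilon_4$, for which
$N(a-d)$ is $7$ and $8$ respectively. So $\Gamma_{2,4}(d)$ consists of two
non-adjacent vertices, and $\lambda$ and $\mu$ lie in the same orbit but in
different blocks. They lie in the same block of $B_{3,5}(0)$, as their vectors
are both adjacent to the vertex $\epsilon_1-\epsilon_3$ of $\Gamma_{3,5}(d)$.
\end{example}

\begin{rem}\label{caveat}
For $p>\max(r,s)$ the criterion in \cite[Corollary 7.7]{cddm} asks for a pairing
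of the boxes of $\lambda^L$ outside $\mu^L$ with those of $\lambda^R$ outside
$\mu^R$ (and similarly with $\lambda$ and $\mu$ exchanged), with contents summing
to $-\delta$ in $k$. In positive characteristic this relation need not be
transitive, and so can differ from the block relation. Take $p=5$, $\delta=3$ and
$(r,s)=(4,3)$. The weight $((1),\emptyset)$ is $(-2)$-balanced with
$\lambda=((4),(2,1))$ and $3$-balanced with $\mu=((1^4),(1^3))$, so all three lie
in one block. But $\lambda^L$ has three boxes outside $\mu^L$, while $\lambda^R$
has only one outside $\mu^R$. We have used the cited result only in
characteristic zero.
\end{rem}

\section{Comparing blocks and orbits}\label{orbitsec}

In this section we measure how far the linkage principle is from describing the
blocks. Note that $\Lambda_{r,s}\subseteq\Lambda_{r+t,s+t}$ for $t\geq0$, and
that $a(\lambda)$ and $d(\lambda)$ do not depend on $t$. The \emph{spread} of a
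vector is the difference between its largest and smallest entries.

\begin{thm}\label{threshold}
Suppose that $\lambda,\mu\in\Lambda_{r,s}$ are in the same $W_p$-orbit, and let
$D$ be the spread of $d=d(\lambda)$.\\
(i) If $p=2$ or $D\leq1$ then $\lambda$ and $\mu$ are in the same block of
$B_{r,s}(\delta)$.\\
(ii) In all cases they are in the same block of $B_{r+t,s+t}(\delta)$ for every
$t\geq pD/4$.
\end{thm}
\begin{proof}
Define functions on $\cL$ by $f(a)=N(a)-r$ and $g(a)=N(a-d)-s$. If $p=2$ then
$\cL$ has rank one and $f$ and $g$ are convex, so $\Gamma_{r,s}(d)$ is a path and
we are done.

In general put $\kappa=pD$ if $D\geq2$, and $\kappa=0$ otherwise. We will find a
point $z\in\cL$ to which every vertex of $\Gamma_{r,s}(d)$ can be joined, by
adding roots, through points with $f,g\leq\kappa/4$. By Theorem \ref{main} this
will prove both parts.

The function $\ell=f-g$ takes values in $p\ZZ$, and by (\ref{quad}) we have
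$\ell(a+\alpha)-\ell(a)=p(d,\alpha)$ for each root $\alpha$. This change is at
most $pD$ in absolute value. For $0\leq\theta\leq1$ let
$h_\theta=\theta f+(1-\theta)g$. As $f$ and $g$ have finite sublevel sets, the
function $\theta\mapsto\min_a h_\theta(a)$ is the minimum of finitely many of the
affine functions $\theta\mapsto h_\theta(a)$, which have slopes $\ell(a)$. Fix a
value of $\theta$ at which it is largest, and write $h=h_\theta$. If $\theta<1$
then some minimiser of $h$ has $\ell\leq0$, and if $\theta>0$ then some minimiser
has $\ell\geq0$. Set
$$I=\begin{cases}(-\infty,0]&\text{if }\theta=0,\\
[-(1-\theta)\kappa,\ \theta\kappa]&\text{if }0<\theta<1,\\
[0,\infty)&\text{if }\theta=1.\end{cases}$$
This interval has length at least $\kappa$, and for $y\in I$ we have
\begin{equation}\label{quarter}
(1-\theta)y\leq\kappa/4\qquad\text{and}\qquad-\theta y\leq\kappa/4.
\end{equation}

For distinct $c,z\in\cL$, call $\alpha=\epsilon_j-\epsilon_i$ a \emph{step} from
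$c$ towards $z$ if $c_i>z_i$ and $c_j<z_j$. Then $z-c$ is a sum of such steps,
and any sequence of steps towards $z$ eventually reaches it. From (\ref{quad}) we
obtain the exchange inequality (familiar from discrete convex analysis
\cite{murota})
$$h(c+\alpha)+h(z-\alpha)-h(c)-h(z)=2p+p(c-z,\alpha)\leq0.$$
In particular, a step towards a minimiser of $h$ never increases $h$.

We first show that there is a minimiser $z$ of $h$ with $\ell(z)\in I$. This is
immediate if $\theta$ is $0$ or $1$. Otherwise, walk by steps from a minimiser
with $\ell\leq0$ to one with $\ell\geq0$. Every point on the way is a minimiser,
and $\ell$ cannot jump over $I$. For if $D\geq2$ then $\ell$ changes by at most
$\kappa$ at each step, while if $D\leq1$ then it lies in $p\ZZ$ and changes by at
most $p$. Fix such a $z$.

Next we claim that for each $c\neq z$ there is a step $\alpha$ from $c$ towards
$z$ such that $\ell(c+\alpha)$ lies in the convex hull of $I\cup\{\ell(c)\}$.
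This is clear if some step leaves $\ell$ unchanged. If all steps change $\ell$ in
the same direction, take one occurring in an expression for $z-c$. Then
$\ell(c+\alpha)$ lies between $\ell(c)$ and $\ell(z)$.

In the remaining case the sets $\{d_i:c_i>z_i\}$ and $\{d_j:c_j<z_j\}$ are
disjoint, and neither lies entirely above the other. List their union in
increasing order. Somewhere a member of the first set is immediately followed by
a member of the second, and somewhere else the reverse occurs. Hence $D\geq2$,
and there are steps changing $\ell$ by $y_1>0$ and by $-y_2<0$ with
$y_1+y_2\leq pD=\kappa$. If $\ell(c)\in I$ then one of these keeps $\ell$ in $I$.
If $\ell(c)\notin I$ then one of them moves $\ell$ towards $I$, and cannot jump
over it. This proves the claim.

Finally let $a$ be a vertex of $\Gamma_{r,s}(d)$, so that $f(a),g(a)\leq0$, and
walk from $a$ to $z$ by steps as in the claim. Throughout the walk we have
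$h\leq h(a)\leq0$, and $\ell$ lies in the convex hull of $I\cup\{\ell(a)\}$. As
$f=h+(1-\theta)\ell$ and $g=h-\theta\ell$, it follows from (\ref{quarter}) that
$f\leq\max(f(a),\kappa/4)=\kappa/4$, and similarly that $g\leq\kappa/4$.
\end{proof}

\begin{cor}
Two weights in $\Lambda_{r,s}$ are in the same $W_p$-orbit if and only if they
are in the same block of $B_{r+t,s+t}(\delta)$, where $t$ is any integer with
$t\geq p+\frac12(\sqrt{pr}+\sqrt{ps})$.
\end{cor}
\begin{proof}
One implication is contained in Theorem \ref{main}. For the other, suppose that
$a\in\ZZ^p$ has $a_i-a_j=n\geq2$, and let $m=\lfloor n/2\rfloor$. By (\ref{quad}),
$$0\leq N(a+m(\epsilon_j-\epsilon_i))\leq N(a)-pm(n-m-1)\leq N(a)-p(n-2)^2/4.$$
So every $a$ has spread at most $2+2\sqrt{N(a)/p}$. Applying this to $a(\lambda)$
and $a(\lambda)-d(\lambda)$ gives $D\leq4+2\sqrt{r/p}+2\sqrt{s/p}$, and the result
follows from Theorem \ref{threshold}.
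\end{proof}

For odd $p$, Theorem \ref{threshold} cannot be substantially improved.

\begin{prop}\label{sharp}
Fix an odd prime $p$ and an integer $\delta$.\\
(i) As $r$ and $s$ vary, the number of blocks of $B_{r,s}(\delta)$ in a single
$W_p$-orbit is unbounded.\\
(ii) There is a constant $c$ with the following property. For arbitrarily large
$D$ there exist $r$ and $s$, and two weights in $\Lambda_{r,s}$ with the same
vector $d$ of spread $D$, which lie in different blocks of $B_{r+t,s+t}(\delta)$
for all $0\leq t<pD/4-c$.
\end{prop}
\begin{proof}
Let $\gamma=\epsilon_{p-1}-\epsilon_0$ and $b=a(\beta_{-\delta}(\emptyset))$. Then
$N(b)=0$, and $b$ has spread at most $1$. For $m\geq1$ set
$$d=2m\gamma-b,\qquad r_m=N(m\gamma),\qquad s_m=N(b-m\gamma).$$
The vector $d$ is admissible for each pair $(r_m+t,s_m+t)$, and its spread
satisfies $|D-4m|\leq1$. For $a=m\gamma+v$ with $v\in\cL$, equation (\ref{quad})
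gives
\begin{align*}
N(a)&=r_m+N(v)+pm(\gamma,v),\\
N(a-d)&=s_m+N(b+v)-pm(\gamma,v).
\end{align*}
Suppose that $0\leq t<pm$. As $N\geq0$, every vertex of
$\Gamma_{r_m+t,s_m+t}(d)$ has $(\gamma,v)=0$. A root orthogonal to $\gamma$ does
not involve $\epsilon_0$, and so $v_0$ is constant on each component.

Now let $v^{(j)}=j(\epsilon_0-2\epsilon_1+\epsilon_{p-1})$, and let $t_n$ be the
largest of the numbers $N(v^{(j)})$ and $N(b+v^{(j)})$ for $0\leq j\leq n$. This
does not depend on $m$. If $t_n\leq t<pm$ then the points $m\gamma+v^{(j)}$ for
$0\leq j\leq n$ are vertices lying in $n+1$ different components. By Theorem
\ref{main} this proves (i). Taking $n=1$ and $(r,s)=(r_m+t_1,s_m+t_1)$ proves
(ii), with $c=t_1+p/4$.
\end{proof}

\section{The complexity of the block relation}\label{hardsec}

We keep the integer $\delta$ fixed. An instance of the \emph{block problem}
consists of a prime $p$, integers $r$ and $s$, and two weights in
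$\Lambda_{r,s}$. It asks whether these weights lie in the same block of
$B_{r,s}(\delta)$ in characteristic $p$. \emph{All integers in this section are
written in unary}, so the weights may be given by their Young diagrams. We will
show that this problem is PSPACE-complete.

We use three auxiliary problems. Each asks whether two given vertices of a
certain graph lie in the same component.

(a) \emph{Token jumping.} We are given a finite graph $H$ and $n\geq1$. The
vertices are the independent sets of size $n$ in $H$, and two are adjacent if
they share $n-1$ elements. This problem is PSPACE-complete \cite{kmm}.

(b) \emph{The prefix problem.} We are given words $w_1,\ldots,w_m$. A vertex,
which we call a \emph{state}, is a choice of a (possibly empty) prefix of each
word. Two states are adjacent if one is obtained from the other by lengthening
one prefix by a letter, and shortening a different prefix by the same letter.

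(c) \emph{The budget problem.} We are given a finite set $J$ of positive
integers, a function $g:J\to\ZZ$, and integers $m\geq1$, $F$ and $G$. The vertices
are the $m$-element sets $X\subseteq J$ with
$$\sum_{y\in X}y\leq F\qquad\text{and}\qquad\sum_{y\in X}g(y)\leq G.$$
Two are adjacent if they share $m-1$ elements.

Related connectivity problems with linear constraints were shown to be hard by
Ito and Demaine \cite{id} and by Cardinal et al.\ \cite{cdehw}. The latter prove
PSPACE-completeness for paths in a hypercube subject to a bounded number of
inequalities. We need exactly two inequalities, and will argue directly.

\begin{lem}\label{prefix}
The prefix problem is PSPACE-hard.
\end{lem}
\begin{proof}
Let $I$ and $I'$ be independent sets of size $n$ in $H$, and choose subsets
$U\subset I$ and $U'\subset I'$ of size $n-1$. Say that two sets of size $n-1$
are \emph{close} if their union is an independent set of size $n$. Then $I$ and
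$I'$ are connected under token jumping if and only if $U$ and $U'$ are joined by
a chain of close sets. To see this, take intersections of consecutive terms in
one direction, and unions in the other.

Our letters will be the edges of $H$ and one further symbol $*$. For each vertex
$v$ of $H$ let $w_v$ be a list of the edges at $v$, followed by $*$. For each edge
$e$ let $w_e$ be the one-letter word $e$. Given an independent set $Y$, let
$\sigma(Y)$ be the state which takes the whole of $w_v$ for $v\in Y$, the whole of
$w_e$ if $e$ has no end in $Y$, and empty prefixes otherwise.

Suppose that $Y$ is close to $Y'=(Y\setminus\{u\})\cup\{v\}$. Starting from
$\sigma(Y)$, transfer the edges at $v$ in turn from their one-letter words to
$w_v$. Then transfer $*$ from $w_u$ to $w_v$, and return the edges at $u$ to their
one-letter words in reverse order. This leads to $\sigma(Y')$.

Conversely, in every state connected to $\sigma(U)$ each edge of $H$ occurs
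exactly once among the prefixes. So those $v$ whose prefix contains all of the
edges at $v$ form an independent set. Consider the set of $v$ for which the whole
of $w_v$ is taken. It changes only when $*$ is transferred from some $w_u$ to some
$w_v$, and by the preceding sentence it is then replaced by a close set.

Thus $\sigma(U)$ and $\sigma(U')$ are connected if and only if $I$ and $I'$ are.
\end{proof}

\begin{lem}\label{budget}
The budget problem is PSPACE-hard.
\end{lem}
\begin{proof}
Consider an instance of the prefix problem, with letters $1,\ldots,L$ and words
of length at most $n$. We may assume that the two given states have the same
total length, as otherwise they are not connected.

To the word $w_c$ we associate the interval of integers $3(n+1)c+z$ with
$0\leq z\leq3|w_c|$. We call these integers \emph{sites}. Sites in different
intervals differ by at least $3$. The \emph{type} of a site is its residue modulo
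$3$. The sites with $z=3j-2$ and $z=3j-1$ are given the \emph{label} $l$ equal to
the $j$th letter of $w_c$. We identify a state with the set of $m$ sites of type
$0$ in which $z$ is three times the length of the relevant prefix. The two given
states then have the same sum $\tau$, which is a multiple of $3$.

Let $M=9L$, and define functions on sites by
$$(f(y),g(y))=\begin{cases}(My,\ -My)&\text{if $y$ has type $0$},\\
(My+1,\ -My+4L+l(y))&\text{if $y$ has type $1$},\\
(My+1,\ -My+4L-l(y))&\text{if $y$ has type $2$}.\end{cases}$$
The function $f$ is positive and injective, so we may identify the set of sites
with its image $J$ under $f$. With $F=M(\tau+1)+2$ and $G=-M\tau+8L$ we obtain an
instance of the budget problem, of polynomial size.

Let $X$ be a set of $m$ sites with sum $\tau+\eta$, and let $X'$ be the set of its
labelled sites. The two constraints on $X$ become
$$M\eta+|X'|\leq M+2\qquad\text{and}\qquad
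\sum_{y\in X'}(4L\pm l(y))\leq8L+M\eta,$$
with the sign $+$ for type $1$ and $-$ for type $2$. These force $\eta\in\{0,1\}$.
They also force $|X'|\leq2$, by the first constraint if $\eta=1$ and by the second
if $\eta=0$. The sum of the types is congruent to $\eta$ modulo $3$. It follows
that the vertices are precisely the sets of the following four kinds:
\begin{enumerate}
\item[(1)] $\eta=0$, and $X'$ is empty;
\item[(2)] $\eta=1$, and $X'$ is a single site of type $1$;
\item[(3)] $\eta=0$, and $X'$ consists of a site $y_1$ of type $1$ and a site $y_2$
of type $2$, with $l(y_1)\leq l(y_2)$;
\item[(4)] $\eta=1$, and $X'$ consists of two sites of type $2$.
\end{enumerate}

Suppose that one state is obtained from another by lengthening the prefix of
$w_c$ and shortening that of $w_{c'}$ by the same letter, and that they have sum
$\tau$. Raise the site for $w_c$ and lower the site for $w_{c'}$ alternately, one
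unit at a time. This joins the two states through vertices of kinds (2), (3), (4),
(3), (2).

Conversely, adjacent vertices have different sums, and so they differ by moving
one site by $\pm1$ within its interval. Thus every vertex connected to a state has
one site in each interval, and rounding each site to the nearest multiple of $3$
gives a state. An edge can change this state only by moving a site between types
$1$ and $2$, in which case it has an end of kind (4). A vertex of kind (4) has at
most two neighbours. They are of kind (3), and are obtained by lowering one of its
two labelled sites. If both are vertices then the two labels are equal, and so the
two neighbours round to adjacent states. Hence a path without repetitions between
the given states yields a walk between them in the prefix problem, on deleting the
vertices of kind (4) and rounding the rest. The result now follows from Lemma
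\ref{prefix}.
\end{proof}

\begin{prop}\label{embed}
Given an instance of the budget problem, one can construct in polynomial time a
prime $p$, integers $r,s\geq0$, an admissible vector $d$, and an explicit
isomorphism from the graph of the instance to $\Gamma_{r,s}(d)$. The vector $0$ is
not a vertex of $\Gamma_{r,s}(d)$.
\end{prop}
\begin{proof}
We may discard the elements of $J$ which exceed $F$. Let $r=F+\binom{m+1}{2}$, and
choose a prime $p$ with $2r<p<4r$. The integers $-r,\ldots,r$ are then distinct
modulo $p$. Let $Z=\{-r,\ldots,r-1\}$, which contains $J$.

Every partition of size at most $r$ is a $p$-core. Its $\beta$-set of charge $0$
consists of all integers below $-r$ together with an $r$-element set
$S\subseteq Z$, and its vector and size are
$$a_S=\sum_{y\in S}\epsilon_y-\sum_{y=-r}^{-1}\epsilon_y\qquad\text{and}\qquad
N(a_S)=\sum_{y\in S}y+\binom{r+1}{2}.$$
So the points $a\in\cL$ with $N(a)\leq r$ correspond bijectively to the $r$-element
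sets $S\subseteq Z$ with $N(a_S)\leq r$. Two such points differ by a root if and
only if the corresponding sets share $r-1$ elements.

Let $S_0=\{-r,\ldots,-m-1\}$, let $g_0=\max_{y\in J}|g(y)|$, and let
$T=|G|+rg_0+1$. Define $\omega:Z\to\ZZ$ to equal $-T$ on $S_0$, to equal $g$ on
$J$, and to equal $T$ elsewhere. Write $\omega(S)=\sum_{y\in S}\omega(y)$. Set
$d_y=-\omega(y)$ for $y\in Z$ (with indices read modulo $p$), let all other
entries of $d$ except $d_r$ be zero, and choose $d_r$ so that $|d|=\delta$. By
(\ref{quad}),
$$N(a_S-d)=N(a_S)+p\,\omega(S)+E,\qquad\text{where }\
E=N(-d)-p\sum_{y=-r}^{-1}\omega(y).$$
Put $G'=G-(r-m)T$ and $s=r+pG'+E$. Then $d$ is admissible. If $N(a_S)\leq r$ then
$0\leq r-N(a_S)<p$, and so
$$N(a_S-d)\leq s\quad\text{if and only if}\quad\omega(S)\leq G'.$$

If $S$ omits an element of $S_0$, or contains an element outside $S_0\cup J$, then
$\omega(S)\geq-(r-m)T+T-rg_0>G'$. Otherwise $S=S_0\cup X$ for an $m$-element set
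$X\subseteq J$, and we have
$$N(a_S)=\sum_{y\in X}y+\binom{m+1}{2}>0\qquad\text{and}\qquad
\omega(S)=\sum_{y\in X}g(y)-(r-m)T.$$
The conditions $N(a_S)\leq r$ and $\omega(S)\leq G'$ are now exactly the two
constraints on $X$. So $X\mapsto a_{S_0\cup X}$ is the required isomorphism. As
the instance has a vertex and $N\geq0$, we have $s\geq0$. All of the integers
involved are bounded by a polynomial in the size of the instance.
\end{proof}

\begin{thm}\label{hard}
For each $\delta\in\ZZ$ the block problem is PSPACE-complete. This remains true if
the two weights are required to label simple modules and to lie in the same
$W_p$-orbit. For each fixed prime $p$ the problem can be solved in polynomial
time.
\end{thm}
\begin{proof}
The entries of a vertex of $\Gamma_{r,s}(d)$ are at most $r$ in absolute value, and
vertices and edges can be recognised in polynomial time. By Theorem \ref{main} the
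block problem can therefore be solved in polynomial space by guessing a path one
vertex at a time. So it lies in PSPACE by Savitch's theorem \cite{savitch}. For
fixed $p$ there are at most $(2r+1)^{p-1}$ vertices, and the graph can be searched
in polynomial time.

Given an instance of the budget problem, apply Proposition \ref{embed}, and then
use the construction in Lemma \ref{onto} to lift the two given vertices to weights.
These lie in the same orbit. Their partitions are $p$-regular and their left-hand
partitions are non-empty, so they label simple modules. By Theorem \ref{main} they
lie in the same block if and only if the two vertices are connected. Hardness now
follows from Lemma \ref{budget}.
\end{proof}

\section{Concluding remarks}

Theorems \ref{join} and \ref{main} complete the classification of the blocks of
the walled Brauer algebra over an arbitrary field. For odd $p$ the answer has a
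different character from that in characteristic zero. By Section \ref{orbitsec},
whether two given weights share a block can depend on $(r,s)$, so the blocks cannot
be the fibres of any invariant of the bipartition and the parameters $p$ and
$\delta$ alone. By Theorem \ref{hard}, allowing the invariant to depend on $(r,s)$
does not lead to a polynomial time criterion unless
$\mathrm{P}=\mathrm{PSPACE}$. This second obstruction requires $p$ to vary, and does
not exclude a closed formula for a particular small odd prime.

The arguments of Section \ref{generate} apply equally to the ordinary Brauer algebra
$B_n(\delta)$. Lemma \ref{generic} holds with $\Sigma_{n-2t}$ in place of
$\Sigma_{r-t,s-t}$, by the same proof and the cellular structure in \cite{kx}.
Theorem \ref{charzero}(i) is replaced by Wenzl's theorem \cite{wenzl} that
$B_n(\delta)$ is semisimple over $\CC$ for $\delta\notin\ZZ$. Thus in characteristic
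$p$ the block relation for $B_n(\delta)$, on partitions of $n,n-2,\ldots$, is
generated by two relations. The first is that of having the same size and $p$-core.
The second is that of lying in the same block of $B_n(\delta')$ over $\CC$ for an
integer $\delta'$ lifting $\delta$, and was determined in \cite{cdm}. So the two
kinds of link used in \cite{king} account for the blocks at each finite $n$, and not
only in the limit.

\end{document}
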